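\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}
\title{Covers of coprime degree and Hempel's 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hempel's theorem that the mapping tori of a periodic surface homeomorphism and of a power prime to its order have fundamental groups with the same finite quotients. Each of the two manifolds covers the other with degree prime to any given integer, and a subgroup whose index is prime to the order of a finite quotient maps onto that quotient. The same covering, restricted to the boundary, proves Hempel's theorem on peripheral pairs.
\end{abstract}
\maketitle

\section{Introduction}
Two finitely generated groups with the same finite quotients, up to isomorphism, have isomorphic profinite completions \cite{DFPR}. The groups themselves may still differ, even when they are residually finite. Baumslag \cite{Baum} found metacyclic examples. Among $3$-manifold groups there are the torus bundle examples of Funar \cite{Fun} and the Seifert fibered examples of Hempel \cite{Hem}, which are our subject.

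Surfaces will be connected. For a homeomorphism $\phi$ of a compact surface $F$, write the mapping torus as
$$
M_\phi=(F\times\bR)/\langle\tau\rangle,\qquad \tau(x,s)=(\phi(x),s-1).
$$
We give a new proof of:

\begin{theorem}[Hempel]\label{closed}
Suppose that $F$ is closed and oriented, that $\phi$ preserves orientation and has finite order $n$, and that $\gcd(k,n)=1$. A finite group is a quotient of $\pi_1(M_\phi)$ if and only if it is a quotient of $\pi_1(M_{\phi^k})$. Consequently these two groups have isomorphic profinite completions.
\end{theorem}

When $\partial F$ is a circle, $\partial M_\phi$ is connected. The \emph{peripheral pair} of $M_\phi$ then consists of $\pi_1(M_\phi)$ and the image of $\pi_1(\partial M_\phi)$ in it. A \emph{finite quotient} of a group pair $(G,H)$ is a pair $(Q,f(H))$, taken up to isomorphism, where $f$ maps $G$ homomorphically onto a finite group $Q$. Our argument also gives:

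\begin{theorem}[Hempel]\label{bounded}
Suppose that $F$ is compact and oriented with a single boundary circle, that $\phi$ preserves orientation and has finite order $n$, and that $\gcd(k,n)=1$. Then the finite quotients of the peripheral pair of $M_\phi$ are exactly those of the peripheral pair of $M_{\phi^k}$.
\end{theorem}

We know of three earlier approaches. Hempel shows that the two groups become isomorphic after taking the product with $\bZ$. Following \cite{Baum}, he then cancels this factor in finite quotients by the Remak--Krull--Schmidt theorem; for Theorem \ref{bounded} he needs a cancellation lemma for pairs. Wilkes \cite{Wil} obtains another proof in the course of classifying Seifert fibered spaces by their profinite completions. The shortest approach, and the closest to ours, is the rank one case of an argument in Piwek \cite[Corollary 3.9]{Piw}, who follows Grunewald and Zalesskii \cite{GZ}. One identifies the completion of $\pi_1(F)\rtimes\bZ$ with $\widehat{\pi_1(F)}\rtimes\widehat{\bZ}$, lifts $k \bmod n$ to a unit of $\widehat{\bZ}$, and raises the stable letter to that power. This applies directly if $\phi$ has a fixed point. In general $\phi_*$ is periodic only modulo inner automorphisms, and a correction must be added.

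Each of these proofs constructs an isomorphism between enlargements of the two groups. We construct none. Given one finite quotient, we compose it with the homomorphism induced by a suitable covering map, and Lagrange's theorem shows that the composite is onto. Thus (1) there is no cancellation theorem and no calculation in a profinite group, (2) there is no presentation or semidirect product decomposition, and so no inner automorphism to keep track of, and (3) the boundary is handled by restricting the covering. Beyond elementary covering space theory we use only the result of \cite{DFPR} stated above. As in \cite{Hem}, it serves just to deduce the last sentence of Theorem \ref{closed} from the one before.

The ingredients are old, though we have not seen them combined to prove these theorems. That the two manifolds cover each other is noted in \cite[Proposition 5.5]{Hem} for a family of examples, and is used by Liu \cite[Lemma 2.2]{Liu} to compute Seifert invariants. Embeddings of coprime index are a familiar tool in the study of genus, as in Roiter's lemma for lattices \cite[\S 31]{CR} and in work on groups with finite commutator subgroup \cite{Wit}. The two lemmas of section 2 are standard; the first is the finite counterpart of lifting $k$ to a unit of $\widehat{\bZ}$. The theorems are proved in section 3, and section 4 illustrates the argument.

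\section{Group results}

\begin{lemma}\label{arith}
If $m,n\ge1$ and $\gcd(k,n)=1$, then some positive integer $j\equiv k \pmod n$ is prime to $m$.
\end{lemma}

\begin{proof}
We may assume $k>0$. Put $j=k+nr$, where $r$ is the product of the primes which divide $m$ but not $k$ (so $r=1$ if there are none). Each prime factor of $m$ divides exactly one of $k$ and $nr$, and so does not divide $j$.
\end{proof}

\begin{lemma}\label{index}
Let $f:G\to Q$ be a homomorphism to a finite group. If $K\le G$ has finite index prime to $|Q|$, then $f(K)=f(G)$.
\end{lemma}

\begin{proof}
The index $[f(G):f(K)]=[G:K\ker f]$ divides both $|Q|$ and $[G:K]$.
\end{proof}

\section{Proofs}
For $j\ge1$, rescaling $\bR$ identifies $(F\times\bR)/\langle\tau^j\rangle$ with $M_{\phi^j}$. Hence $M_{\phi^j}$ is a connected $j$-sheeted cover of $M_\phi$.

Both theorems are symmetric in $\phi$ and $\phi^k$, since $\phi^k$ also has order $n$ and $\phi=(\phi^k)^l$ when $kl\equiv1\pmod n$. So it is enough to pass finite quotients from $M_\phi$ to $M_{\phi^k}$.

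\begin{proof}[Proof of Theorem \ref{closed}]
Let $f$ map $\pi_1(M_\phi)$ onto a finite group $Q$. By Lemma \ref{arith} choose a positive $j\equiv k\pmod n$ prime to $|Q|$. Then $\phi^j=\phi^k$, so there is a $j$-sheeted covering
$$
p:M_{\phi^k}=M_{\phi^j}\longrightarrow M_\phi .
$$
The image of $p_*$ has index $j$ in $\pi_1(M_\phi)$. By Lemma \ref{index}, $fp_*$ maps $\pi_1(M_{\phi^k})$ onto $Q$.

Thus the two groups have the same finite quotients. They are finitely generated, so their profinite completions are isomorphic by \cite{DFPR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Take $f$, $j$ and $p$ as above, with corresponding base points on the boundaries. As before, $fp_*$ is onto $Q$. The boundaries are connected, and $p$ restricts to a $j$-sheeted covering $\partial M_{\phi^k}\to\partial M_\phi$. So $\pi_1(\partial M_{\phi^k})$ maps to a subgroup of index $j$ in $\pi_1(\partial M_\phi)$. Lemma \ref{index}, applied to the composite
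$$
\pi_1(\partial M_\phi)\longrightarrow\pi_1(M_\phi)\stackrel{f}{\longrightarrow}Q,
$$
shows that these two boundary groups have the same image in $Q$. Hence $f$ and $fp_*$ give the same quotient pair.
\end{proof}

The last proof also works when $\phi$ permutes several boundary circles, a case left undecided in \cite{Hem} and settled by other means in \cite{Wil}. Since $\phi$ and $\phi^k$ generate the same group, they have the same orbits on these circles. Each orbit gives one component $T$ of $\partial M_\phi$ and one component $T^*$ of $\partial M_{\phi^k}$, and $T^*=p^{-1}(T)$ is a connected $j$-sheeted cover of $T$. Join $T^*$ to the base point by a path, and use the projected path for $T$. By Lemma \ref{index}, $\pi_1(T^*)$ and $\pi_1(T)$ have the same image in $Q$. So the single epimorphism $fp_*$ matches all the peripheral subgroups at once, each being defined up to conjugacy.

\section{Examples}
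Nothing in this section is needed for the proofs. The closed Seifert fibered space over $S^2$ with fiber invariants $1/5,1/5,3/5$ and zero rational Euler number is $M_\phi$ for a map $\phi$ of order $5$ on the surface of genus $2$. The invariants of $M_{\phi^2}$ are $3/5,3/5,4/5$ \cite[Lemmas 2.1 and 2.2]{Liu}. These differ from the first set even after a change of orientation, so the manifolds are not homeomorphic and their groups are not isomorphic (see \cite[sections 4 and 5]{Hem}).

Here $M_{\phi^2}$ covers $M_\phi$ with degrees $2,7,12,17,\dots$, and $M_\phi$ covers $M_{\phi^2}$ with degrees $3,8,13,18,\dots$. The double cover carries every quotient of $\pi_1(M_\phi)$ of odd order over to $\pi_1(M_{\phi^2})$, the $7$-sheeted cover carries over every quotient of order prime to $7$, and so on.

The covering has to depend on the quotient: the group of the $j$-sheeted cover dies in the quotient $\bZ/j$ coming from the fibration. This is why we obtain the same finite quotients without any one of the maps $p_*$ inducing an isomorphism of profinite completions. By a theorem of Long and Reid \cite{LR}, a homomorphism between groups of closed geometric $3$-manifolds which did so would itself be an isomorphism.

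\end{document}
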